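\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Fp}{\mathbb F_p}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak\smallskip\noindent\ignorespaces}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\title{Modular group algebras\\and self-centralizing normal subgroups}
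\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group with a self-centralizing elementary abelian normal $p$-subgroup $R$. If $p=2$, suppose that $G$ induces no transvection on $R$. We show that $G$ is determined, among all finite groups, by its group algebra over any field of characteristic $p$. The quotient $G/R$ is arbitrary and the extension need not split. We also show that a larger class of twisted group algebras have the least dimension among all blocks in their Morita equivalence class. For two blocks having such a subgroup $R$, a Morita equivalence in characteristic $p$ therefore forces isomorphic defect groups and a Morita equivalence in characteristic zero. The proofs use detection of nilpotent cohomology classes and a rigidity criterion for skew polynomial algebras.
\end{abstract}

\section{Introduction}\label{sec:intro}

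A finite group that has a normal $p$-subgroup containing its own centralizer is determined by its integral group ring. This is the $F^*$-theorem of Roggenkamp and Scott, whose proof takes place over the $p$-adic integers \cite{Scott,Hertweck}. Much information can be lost modulo $p$. Dade found nonisomorphic groups with isomorphic group algebras over every field \cite{Dade}, and there are nonisomorphic $2$-groups with isomorphic group algebras in characteristic two \cite{GMR}. Thus the $F^*$-theorem has no unrestricted modular analogue.

Positive results in characteristic $p$ mostly concern $p$-groups. We refer to \cite{Margolis} for a survey and to \cite{Tuzzolo} for recent work, which covers the groups of exponent $p$ and class less than $p$. For other groups and their blocks, known results recover particular invariants \cite{NS}. Zhang and Zhou recently proved that nilpotency of a block can be read from its Morita equivalence class over the residue field \cite[Theorem~1.2]{ZZ}. We prove a modular $F^*$-theorem, which recovers the whole group.

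Throughout, $k$ is an algebraically closed field of characteristic $p$. We call a normal subgroup $R$ of a finite group $G$ \emph{admissible} if it is an elementary abelian $p$-group with $C_G(R)=R$ and, when $p=2$, no $g\in G$ acts on $R$ as a transvection, that is, with $|R:C_R(g)|=2$.

\begin{theorem}\label{thm:iso}
Let $G$ be a finite group with an admissible normal subgroup, and let $H$ be any finite group. If $k^\alpha G\cong k^\beta H$ as $k$-algebras, then there is an isomorphism $H\to G$ along which $[\alpha]$ pulls back to $[\beta]$. In particular, if $KG\cong KH$ as algebras over some field $K$ of characteristic $p$, then $G\cong H$.
\end{theorem}

For odd $p$ this applies to the primitive affine groups of $p$-power degree, to $\mathrm{PGL}_n(\mathbb Z/p^2)$ for $n\ge2$, and to $C_p\wr X$ for every finite permutation group $X$. So every finite group occurs as $G/R$. The theorem also contains a case of the classical problem for $p$-groups, but the proof makes no use of nilpotency or solvability.

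The second result passes from isomorphisms to Morita equivalences. It holds for all primes under the weaker condition
\begin{equation}\label{eq:star}
C_G(E)\le O_p(G)\quad\text{for some elementary abelian subgroup }E\le O_p(G).
\end{equation}

\begin{theorem}\label{thm:minimal}
Let $G$ satisfy \eqref{eq:star}. Let $B$ be a block algebra or a twisted group algebra over $k$ of any finite group. If $B$ is Morita equivalent to $k^\alpha G$, then $\dim B\ge |G|$, and equality holds only if $B\cong k^\alpha G$.
\end{theorem}

For $p\ge5$, every $p$-solvable group $G$ with $O_{p'}(G)=1$ satisfies \eqref{eq:star} (Lemma~\ref{lem:stable}). Morita equivalent twisted group algebras of two such groups are therefore isomorphic. Navarro and Sambale showed, for all $p$, that the dimensions of their simple modules are proportional, which gives the untwisted case \cite[Section~3]{NS}. The case where one group is a $p$-group is \cite[Corollary~5.10]{ZZ}, proved there for all $p$ by means of derivations.

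Let $\cO$ be a sufficiently large complete discrete valuation ring of characteristic zero with residue field $k$. We call a block $b$ of $G$ \emph{affine} if $G$ has an elementary abelian normal $p$-subgroup $R$ that is a defect group of the blocks of $C_G(R)$ covered by $b$.

\begin{corollary}\label{cor:blocks}
Let $b$ be an affine block of $G$. If $p=2$, assume that $G$ induces no transvection on $R$. Let $c$ be a block of a finite group $H$ such that $kHc$ is Morita equivalent to $kGb$.
\begin{enumerate}
\item If $c$ is affine, or if $p\ge5$ and $H$ is $p$-solvable, then $b$ and $c$ have isomorphic defect groups, and $\cO Gb$ is Morita equivalent to $\cO Hc$.
\item If $p\ge5$ and $b$ has one simple module, then $\cO Gb$ is Morita equivalent to $\cO Hc$, with no hypothesis on $c$.
\end{enumerate}
\end{corollary}

Part (i) answers \cite[Question~1.1]{NS} for these blocks. We do not settle that question for arbitrary blocks in odd characteristic, and we do not know whether (i) holds for every $c$. We also leave open whether transvections can be allowed when $p=2$.

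The proofs compare the dimension of a module with the size of its cohomology. The self-extension algebra of the $G$-module $k^\alpha(G/R)$ acts on the Tate cohomology of each cyclic shifted subgroup of the second group. For a suitable shifted subgroup this Tate cohomology is at least as large as the module itself, which gives Theorem~\ref{thm:minimal}. If the dimensions agree, the shifted subgroup must act trivially, and this produces a normal subgroup of $H$ corresponding to $R$. We then recover $G/R$ by simultaneously diagonalizing a family of matrices. The extension class is found modulo the square of the augmentation ideal of $R$, as in the small group ring method of Whitcomb \cite{Whitcomb} and Passi--Sehgal \cite{PS}.

Section~\ref{sec:prelim} proves the cohomological estimate, and Section~\ref{sec:minimal} deduces Theorem~\ref{thm:minimal}. The rigidity criterion is in Section~\ref{sec:rigid}. Theorem~\ref{thm:iso} is proved in Section~\ref{sec:iso} and Corollary~\ref{cor:blocks} in Section~\ref{sec:blocks}.

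\section{Twisted group algebras and cohomology}\label{sec:prelim}

\subsection{Coefficients and notation}

Modules are finite-dimensional left modules unless stated otherwise, and Morita equivalences are linear over the coefficient ring. The twisted group algebra $A=k^\alpha G$ has a basis $(u_g)_{g\in G}$ with $u_gu_h=\alpha(g,h)u_{gh}$. It is a direct factor of the group algebra of a central extension of $G$ by a $p'$-group; see \cite[Section~1.2]{Lin1}. In particular, its Cartan matrix is symmetric and nonsingular.

If $g$ is a $p$-element, exactly one scalar multiple of $u_g$ is a unit of $p$-power order. We denote this unit by $g$. For each $p$-subgroup $Q$, this identifies $kQ$ with a subalgebra over which $A$ is free on both sides. Conjugation by $u_h$ takes $kQ$ to $k[{}^hQ]$. We write $I(Q)$ for the augmentation ideal of $kQ$.

Let $N$ be a normal $p$-subgroup of $G$ and put $W=G/N$. After rescaling the basis, $\alpha$ is inflated from $W$. Set
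\[
\fa=I(N)A,\qquad \bar A=A/\fa=k^\alpha W,
\]
and write $(u_w)_{w\in W}$ for the basis of $\bar A$. The ideal $\fa$ is nilpotent, and each $\fa^j/\fa^{j+1}$ is a free left $\bar A$-module.

\subsection{The self-extension algebra of the quotient}

Put $\cE=\Ext^*_A(\bar A,\bar A)^{\mathrm{op}}$, so that $\cE^0=\bar A$. Since $\bar A=A\otimes_{kN}k$, induction embeds $H^*(N,k)^{\mathrm{op}}$ in $\cE$, and
\begin{equation}\label{eq:ext}
\cE=\bigoplus_{w\in W}u_wH^*(N,k),\qquad
u_w\zeta u_w^{-1}={}^w\zeta\quad(\zeta\in H^*(N,k)).
\end{equation}
To see this, take a projective $kG$-resolution $P_\bullet$ of $k$. Then $A\otimes_{kN}P_\bullet$ resolves $\bar A$, and right multiplication by $u_g$ lifts to $a\otimes x\mapsto au_g\otimes g^{-1}x$. This gives the conjugation formula, and the Eckmann--Shapiro lemma gives the decomposition.

Let $S=H^{\mathrm{ev}}(N,k)$. When $N$ is elementary abelian, we instead let $S$ be the polynomial subalgebra generated by the Bocksteins of $H^1(N,\Fp)$; the two algebras have the same $k$-points. In both cases $S$ is a finitely generated commutative graded subalgebra of $\cE$ on which $W$ acts.

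\begin{lemma}\label{lem:class}
Suppose that $N\ne1$ contains an elementary abelian subgroup $E$ with $C_G(E)\le N$. There is a nonnilpotent homogeneous element $f\in S^W$ of positive degree such that every algebra homomorphism $\xi:S\to k$ with $\xi(f)\ne0$ has trivial stabilizer in $W$.
\end{lemma}

\begin{proof}
We may assume that $E\ne1$. Choose a point $v\in k\otimes E$ that lies in $k\otimes E_1$ for no proper subgroup $E_1$ of $E$, and let $\xi$ be the corresponding point of $S$. Suppose that $g\in G$ fixes $\xi$. By Quillen's stratification theorem for $N$ \cite{Quillen}, \cite[Section~5.6]{Benson}, there is $n\in N$ such that $ng$ normalizes $E$ and fixes $v$. Then $v\in k\otimes C_E(ng)$, so $ng\in C_G(E)\le N$. Thus $\xi$ is a nonzero point with trivial stabilizer in $W$.

The points with nontrivial stabilizer form a closed cone, possibly empty. By homogeneous prime avoidance, some homogeneous $f_0\in S$ of positive degree vanishes on this cone and at no point of the orbit of $\xi$. Take $f=\prod_{w\in W}{}^wf_0$.
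\end{proof}

\subsection{Restriction to cyclic shifted subgroups}

Let $X$ be a finite group. For each elementary abelian $p$-subgroup $E$ of $X$, fix a basis $e_1,\dots,e_s$ and put
\[
T_E=\sum_{i=1}^s k(e_i-1)\subseteq kE.
\]
A subspace $Z\subseteq T_E$ of dimension $m$ generates a subalgebra $k[Z]\cong k[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$ over which $kE$ is free. For $0\ne t\in T_E$, the algebra $k[t]$ is the group algebra of the cyclic shifted subgroup $\langle1+t\rangle$. We use the following detection theorem.

\begin{theorem}[Carlson \cite{Carlson81,Carlson85}]\label{thm:carlson}
Let $M$ be a $kX$-module. A class $\zeta\in\Ext^n_{kX}(M,M)$ with $n>0$ is nilpotent if and only if its restriction to $k[t]$ is nilpotent for every elementary abelian $p$-subgroup $E\le X$ and every nonzero $t\in T_E$.
\end{theorem}

For such a $t$, put
\[
\Phi_t(M)=\ker(t|_M)/t^{p-1}M=\widehat H^0(\langle1+t\rangle,M).
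\]
Its dimension is the number of Jordan blocks of $t$ on $M$ of size less than $p$. Hence
\begin{equation}\label{eq:bound}
\dim\Phi_t(M)\le\dim M,\quad\text{with equality if and only if }tM=0.
\end{equation}
Periodicity identifies all even Tate cohomology groups of $\langle1+t\rangle$ with coefficients in $M$. It therefore makes $\Phi_t(M)$ a module over $\Ext^{\mathrm{ev}}_{kX}(M,M)$.

Under periodicity, the restriction to $k[t]$ of a class of positive even degree is a stable endomorphism of $M$. If it is not nilpotent, then by Fitting's lemma it is invertible on a nonprojective summand. Since $\Phi_t$ is nonzero on every nonprojective $k[t]$-module, the class then acts nonnilpotently on $\Phi_t(M)$.

\begin{proposition}[Dimension estimate]\label{prop:estimate}
Let $N$ and $f$ be as in Lemma~\ref{lem:class}. Let $B$ be a direct factor of $kX$, and let $U\mapsto U'$ be a Morita equivalence from $A$-modules to $B$-modules. Regard $f$ as an element of $\Ext^*_{kX}(\bar A',\bar A')$. If the restriction of $f$ to $k[t]$ is not nilpotent, then
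\[
\dim\Phi_t\bigl((\bar Ae)'\bigr)\ge\dim\bar Ae
\]
for every idempotent $e\in\bar A$.
\end{proposition}

\begin{proof}
The space $\Phi=\Phi_t(\bar A')$ is a right $\cE^{\mathrm{ev}}$-module, and $\Phi_t((\bar Ae)')=\Phi e$. Decompose $\Phi$ into generalized eigenspaces $\Phi_\xi$ for the commutative algebra $S$. Since $f$ acts nonnilpotently, there is $\xi$ with $\Phi_\xi\ne0$ and $\xi(f)\ne0$.

By \eqref{eq:ext}, the spaces $\Phi_\xi u_w$ are the generalized eigenspaces belonging to the $W$-conjugates of $\xi$. These conjugates are distinct by Lemma~\ref{lem:class}. Thus $\bigoplus_w\Phi_\xi u_w$ is a nonzero free right $\bar A$-submodule of $\Phi$, and $\dim\Phi e\ge\dim\bar Ae$.
\end{proof}

\section{Proof of Theorem~\ref{thm:minimal}}\label{sec:minimal}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
We may assume that $G\ne1$. Put $A=k^\alpha G$ and $N=O_p(G)$, which is nontrivial by \eqref{eq:star}. The algebra $B$ is a direct factor of some group algebra $kX$. Write $U\mapsto U'$ for the Morita equivalence, and choose $f$ as in Lemma~\ref{lem:class}.

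Since $f$ is not nilpotent, Theorem~\ref{thm:carlson} provides a $t$ to which Proposition~\ref{prop:estimate} applies. Together with \eqref{eq:bound}, it gives $\dim Q'\ge\dim Q$ for every projective $\bar A$-module $Q$.

Let $P_1,\dots,P_l$ be the projective indecomposable $A$-modules. Each $\fa^jP_i/\fa^{j+1}P_i$ is a summand of $\fa^j/\fa^{j+1}$, so it is a projective $\bar A$-module. Hence
\begin{equation}\label{eq:projectives}
\dim P_i'\ge\dim P_i\qquad(1\le i\le l).
\end{equation}
Let $d$ and $d'$ be the column vectors of dimensions of the simple modules of $A$ and $B$, and let $C$ be the common Cartan matrix. Then \eqref{eq:projectives} says that $Cd'\ge Cd$ in each coordinate. As $C$ is symmetric,
\[
\dim B=d'^{\,T}Cd'\ \ge\ d'^{\,T}Cd=d^TCd'\ \ge\ d^TCd=|G|.
\]
If equality holds, then $Cd'=Cd$, since all entries of $d'$ are positive. So $d'=d$, because $C$ is nonsingular. The equivalence then takes the regular $A$-module to the regular $B$-module, and taking endomorphism algebras gives $A\cong B$.
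\end{proof}

\section{A rigidity criterion for skew polynomial algebras}\label{sec:rigid}

Let a finite group $W$ act faithfully on a nonzero finite-dimensional $k$-space $V$, and let $\bar A=k^\alpha W$. Form the graded algebra
\[
\cS=\bigoplus_{w\in W}u_w\Sym(V),\qquad u_wvu_w^{-1}={}^wv,
\]
with $\cS_0=\bar A$ and $\cS_1=\bar AV$.

For $\eta\in V^*$, let $M_\eta=\cS\otimes_{\Sym(V)}k_\eta$. We identify its underlying space with $\bar A$. Then $\bar A$ acts by left multiplication, independently of $\eta$, and $x\in\cS_1$ acts by an operator $x(\eta)$ that depends linearly on $\eta$. Each $u_w$ is an eigenvector for $V$, with weight $w\eta$.

Let $U\subseteq V^*$ be the dense open set of points with trivial stabilizer. For $\xi\in U$, the weight spaces of $M_\xi$ are lines permuted transitively by $W$, so $M_\xi$ is simple.

\begin{proposition}[Rigidity criterion]\label{prop:rigid}
Suppose that $\bar A$ is also a twisted group algebra $k^\beta W'$, with basis $(u'_y)_{y\in W'}$. Let $V'\subseteq\cS_1$ be a subspace of pairwise commuting elements, normalized by every $u'_y$, such that $\dim V'=\dim V$ and $\bar AV'=\cS_1$. Assume one of the following.
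\begin{enumerate}
\item For each $x\in V'$, the element $x^p$ has the form $\sum_wu_wv_w^p$ with $v_w\in V$.
\item No element of $W$ has a hyperplane as its fixed space on $V$.
\end{enumerate}
Then $m^{-1}V'm=V$ for some $m\in\bar A^\times$.
\end{proposition}

\begin{proof}
The case $W=1$ is clear, so assume that $W\ne1$.

\proofstep{Step 1. The weights of $V'$.}
Since $\cS_1=\bar AV'=V'\bar A$, every element of $\cS$ is a sum of products of an element of $\bar A$ and a polynomial in $V'$. Fix $\xi\in U$ and a common eigenvector $m\in M_\xi$ for $V'$. By simplicity, $M_\xi=\cS m=\bar Am$. Thus $m$ is a unit of $\bar A$, and the vectors $u'_ym$ form a basis of eigenvectors for $V'$.

Their weights are distinct. Otherwise the weight of $m$ has a nontrivial stabilizer $W'_0$, and its weight space is the regular $k^\beta W'_0$-module. This module has a proper nonzero submodule $M_0$. The space $\bar AM_0$ is spanned by weight vectors, so it is an $\cS$-submodule. It meets the weight space of $m$ in $M_0$, which contradicts simplicity.

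We claim that
\begin{equation}\label{eq:eigen}
x(\eta)m\in km\qquad\text{for all }x\in V'\text{ and }\eta\in V^*.
\end{equation}

\proofstep{Step 2. The claim under hypothesis (i).}
For $x\in V'$, the entries of $x(\eta)^p$ in the basis $(u_w)$ are $p$-th powers of linear forms in $\eta$. Hence
\[
\bigl(x(\xi)+\lambda x(\eta)\bigr)^p=x(\xi)^p+\lambda^px(\eta)^p\qquad(\lambda\in k).
\]
The coefficient of $\lambda$ gives
\[
0=\sum_{i=0}^{p-1}x(\xi)^i\,x(\eta)\,x(\xi)^{p-1-i}
=\bigl(\ad x(\xi)\bigr)^{p-1}\bigl(x(\eta)\bigr).
\]
By Step~1, $x(\xi)$ is diagonalizable, and hence so is $\ad x(\xi)$. Therefore $x(\xi)$ commutes with $x(\eta)$. For $x$ outside finitely many hyperplanes of $V'$, the operator $x(\xi)$ has distinct eigenvalues, so $m$ is an eigenvector of $x(\eta)$. These elements $x$ span $V'$, and \eqref{eq:eigen} follows.

\proofstep{Step 3. The claim under hypothesis (ii).}
Here $\dim V\ge2$, and the image $U_0$ of $U$ in the projective space of lines of $V^*$ has complement of codimension at least two. By Step~1, each $\eta\in U$ determines $|W|$ projections of rank one onto the weight spaces of $V'$ in $M_\eta$. They depend only on the line $k\eta$.

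The pairs consisting of a point of $U_0$ and one of these projections form a finite \'etale cover of $U_0$. Indeed, locally we may choose $x\in V'$ such that $x(\eta)$ has distinct eigenvalues. The cover is then given by the roots of its characteristic polynomial, and each projection is a regular function of the corresponding root.

By purity of the branch locus and simple connectedness of projective space \cite[X.3.3 and XI.1.1]{SGA1}, the cover is trivial. Each projection is thus a morphism $U_0\to\End_k(\bar A)$. It is constant, because all regular functions on $U_0$ are constant. This proves \eqref{eq:eigen} for $\eta\in U$, and hence for all $\eta$ by linearity.

\proofstep{Step 4. Conjugation by $m$.}
For $x\in V'$, write $m^{-1}xm=\sum_wu_wv_w$ with $v_w\in V$. Apply this element to $1\in M_\eta$. By \eqref{eq:eigen}, the result $\sum_w\eta(v_w)u_w$ is a scalar for every $\eta$. Thus $v_w=0$ for $w\ne1$. Hence $m^{-1}V'm\subseteq V$, and the two spaces have the same dimension.
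\end{proof}

\section{Proof of Theorem~\ref{thm:iso}}\label{sec:iso}

We need a version of the Noether--Deuring theorem that keeps track of an extension class.

\begin{lemma}\label{lem:descent}
Let $R$ and $R'$ be finite $\Fp W$-modules, and let $\kappa\in H^2(W,R)$ and $\kappa'\in H^2(W,R')$. If a $kW$-isomorphism $\varphi:k\otimes R'\to k\otimes R$ takes $\kappa'$ to $\kappa$, then so does some $\Fp W$-isomorphism $R'\to R$.
\end{lemma}

\begin{proof}
The Noether--Deuring theorem gives $R\cong R'$. Choose an $\Fp$-linear map $\pi:k\to\Fp$ with $\pi(1)=1$. Composing $\varphi$ and $\varphi^{-1}$ with $\pi\otimes1$ gives module homomorphisms $a:R'\to R$ and $a':R\to R'$ with $a_*\kappa'=\kappa$ and $a'_*\kappa=\kappa'$.

Take the Fitting decompositions $R=R_1\oplus R_2$ for $aa'$ and $R'=R_1'\oplus R_2'$ for $a'a$, the second summands being the nilpotent parts. Then $a$ maps $R_1'$ isomorphically onto $R_1$. The component of $\kappa$ in $H^2(W,R_2)$ is fixed by a nilpotent map, so it is zero. The same holds for $\kappa'$. By the Krull--Schmidt theorem, $R_2'\cong R_2$. The direct sum of $a|_{R_1'}$ and any such isomorphism has the required property.
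\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The last assertion follows from the first by extending scalars to an algebraic closure of $K$. We may assume that $G\ne1$. Identify $A=k^\alpha G$ with $k^\beta H$, and denote the second basis by $(u'_h)_{h\in H}$. Let $R$ be admissible, of order $p^r$, and use the notation of Section~\ref{sec:prelim} with $N=R$.

Put $V=I(R)/I(R)^2\cong k\otimes R$. The group $W=G/R$ acts faithfully on $V$. With $\cS$ as in Section~\ref{sec:rigid}, we have
\begin{equation}\label{eq:gr}
\bigoplus_{j\ge0}\fa^j/\fa^{j+1}\cong\cS/(v^p:v\in V).
\end{equation}
In particular, $\fa/\fa^2=\cS_1$.

\proofstep{Step 1. A shifted subgroup of $H$ that generates $\fa$.}
Choose $f\in S^W$ as in Lemma~\ref{lem:class}. For each elementary abelian $p$-subgroup $E$ of $H$, put
\[
Z_E=T_E\cap\fa=\{t\in T_E:t\bar A=0\}.
\]
Suppose that $0\ne t\in T_E$ and that $f$ has nonnilpotent restriction to $k[t]$. Proposition~\ref{prop:estimate}, applied to our identification with $e=1$, gives $\dim\Phi_t(\bar A)\ge\dim\bar A$. By \eqref{eq:bound}, $t\in Z_E$.

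We claim that, for some $E$, the restriction map
\begin{equation}\label{eq:restriction}
S^W\longrightarrow\Ext^*_{k[Z_E]}(\bar A,\bar A)
\end{equation}
is injective. Otherwise choose, for each $E$, a nonzero homogeneous element $s_E$ of its kernel. The product $f\prod_Es_E$ has nilpotent restriction to every $k[t]$: the factor $s_E$ restricts to zero if $t\in Z_E$, and $f$ restricts to a nilpotent class if $t\in T_E\setminus Z_E$. By Theorem~\ref{thm:carlson}, the product is nilpotent. This is impossible, since $S^W$ is a domain.

Fix $E$ for which \eqref{eq:restriction} is injective, and put $s=\dim Z_E$. The algebra $S^W$ has Krull dimension $r$, whereas the target has dimension $O(n^{s-1})$ in degree $n$. Thus $s\ge r$. Since $A$ is free over $k[Z_E]$ and $Z_EA\subseteq\fa$,
\[
|G|/p^r=\dim A/\fa\ \le\ \dim A/Z_EA=|G|/p^s.
\]
It follows that $\fa=Z_EA=(\fa\cap kE)A$.

\proofstep{Step 2. A normal subgroup of $H$ that generates $\fa$.}
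We use the standard argument for the controller of an ideal; compare \cite{Passman}. A $p$-subgroup $Q$ of $H$ satisfies $\fa=(\fa\cap kQ)A$ if and only if $\fa$ is stable under the projections onto the spans of the right cosets of $Q$, taken in the basis $(u'_h)$. The set of these subgroups is closed under intersection and conjugation, and it contains $E$. Its least member $R'$ is therefore an elementary abelian normal subgroup of $H$.

Put $\mathfrak n=I(R')A$, a nilpotent ideal containing $\fa$. Both $I(R')$ and $\fa\cap kR'$ are $H$-stable ideals of the commutative algebra $kR'$, so $\mathfrak n\fa=\fa\mathfrak n$. For $\bar{\mathfrak n}=\mathfrak n/\fa$ this gives $\bar{\mathfrak n}\cS_1=\cS_1\bar{\mathfrak n}$. Hence $\bar{\mathfrak n}\cS$ is a nilpotent two-sided ideal of $\cS$. It annihilates the simple module $M_\xi$ for $\xi\in U$. As $\bar A$ acts faithfully on $M_\xi$, we get $\bar{\mathfrak n}=0$. Thus
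\[
\fa=I(R')A,\qquad |R'|=|R|.
\]
Put $W'=H/R'$ and take $\beta$ to be inflated from $W'$, so that $\bar A=k^\beta W'$.

\proofstep{Step 3. Comparison of the degree one subspaces.}
Let $V'=I(R')/I(R')^2\subseteq\fa/\fa^2$. We show that $m^{-1}V'm=V$ for some $m\in\bar A^\times$.

Suppose first that $p$ is odd. The two sides of \eqref{eq:gr} agree with $\cS$ in degree two, so the elements of $V'$ commute in $\cS$. Their $p$-th powers vanish in the quotient \eqref{eq:gr}, which is hypothesis (i) of Proposition~\ref{prop:rigid}. The other hypotheses follow from $\fa=I(R')A$, and the proposition gives $m$.

Now let $p=2$. Then $H^*(R,k)=\Sym(V^*)$, so \eqref{eq:ext} identifies $\cE$ with the skew polynomial algebra of $W$ acting on $V^*$. Applied to $R'\trianglelefteq H$, the same formula shows that $V'^*\subseteq\cE^1$ is a commuting subspace, normalized by the basis of $k^\beta W'$, with $\bar AV'^*=\cE^1$. Admissibility gives hypothesis (ii) of Proposition~\ref{prop:rigid}. So $m^{-1}V'^*m=V^*$ for some unit $m$.

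To dualize this equality, note that
\[
\cE^1=\Hom_{\bar A}(\fa/\fa^2,\bar A),\qquad (a\ell b)(x)=\ell(xa)b.
\]
The subspaces $V^*$ and $V'^*$ consist of the maps that take scalar values on $V$ and on $V'$, respectively. For $\ell\in V'^*$ and $x\in V'$, we have
\[
(m^{-1}\ell m)(m^{-1}xm)=m^{-1}\ell(x)m\in k.
\]
Every element of $V^*$ therefore takes scalar values on $m^{-1}V'm$. Since $\fa/\fa^2$ is the free $\bar A$-module on $V$, this gives $m^{-1}V'm=V$.

In both cases, lift $m$ to a unit of $A$ and conjugate the basis $(u'_h)$ by it. From now on, $V'=V$.

\proofstep{Step 4. The quotient group.}
Let $h\in H$ and write its image in $\bar A$ as $\bar u'_h=\sum_w\lambda_wu_w$. This unit normalizes $V$. For $v\in V$, put $v'=\bar u'_hv(\bar u'_h)^{-1}\in V$. Comparing components in $\bar u'_hv=v'\bar u'_h$ gives $\lambda_w({}^wv-v')=0$ for all $w$. Since $W$ is faithful on $V$, exactly one $\lambda_w$ is nonzero. Denote the corresponding $w$ by $\gamma(h)$.

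The map $\gamma:H\to W$ is a homomorphism. It is surjective because the $\bar u'_h$ span $\bar A$, and its kernel is $R'$ by a comparison of orders. Use $\gamma$ to identify $W'$ with $W$. The equality $V'=V$ is then a $kW$-isomorphism $\varphi:k\otimes R'\to k\otimes R$.

\proofstep{Step 5. The extension class.}
The algebra $A$ is graded by the cosets of $R$ in $G$, and $\fa$ is a graded ideal. Let $\Psi(h)\in A/\fa^2$ be the image of the component of $u'_h$ in degree $\gamma(h)$. By Step~4, all other components of $u'_h$ lie in $\fa$.

In the component of $u'_hu'_{h'}$ of degree $\gamma(hh')$, a term in which one factor is not the distinguished component has both factors in $\fa$. Hence
\begin{equation}\label{eq:psi}
\Psi(h)\Psi(h')=\beta(h,h')\Psi(hh').
\end{equation}
The identity component of $A/\fa^2$ is $k\oplus V$, with $V^2=0$, and $\Psi(x)=1+\varphi(x)$ for $x\in R'$.

Choose preimages $g_w\in G$ and $h_w\in H$ of each $w\in W$, and let $\kappa$ and $\kappa'$ be the resulting factor sets with values in $R$ and $R'$. Write
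\[
\Psi(h_w)=\lambda_w(1+v_w)u_{g_w}\qquad(\lambda_w\in k^\times,\ v_w\in V).
\]
Substituting in \eqref{eq:psi} and comparing the parts in $k$ and in $V$ yields
\begin{align*}
\beta(w,y)&=\alpha(w,y)\,\lambda_w\lambda_y\lambda_{wy}^{-1},\\
\varphi\bigl(\kappa'(w,y)\bigr)&=\kappa(w,y)+v_w+{}^wv_y-v_{wy}
\end{align*}
for $w,y\in W$. Thus $[\alpha]=[\beta]$ in $H^2(W,k^\times)$, and $\varphi$ takes $[\kappa']$ to $[\kappa]$.

By Lemma~\ref{lem:descent}, some $\Fp W$-isomorphism $R'\to R$ takes $[\kappa']$ to $[\kappa]$. It extends to an isomorphism $H\to G$ that induces the identity on $W$. Since both twisting classes are inflated from $W$, this isomorphism pulls $[\alpha]$ back to $[\beta]$.
\end{proof}

\section{Proof of Corollary~\ref{cor:blocks}}\label{sec:blocks}

We first give a sufficient condition for \eqref{eq:star}.

\begin{lemma}\label{lem:stable}
Let $p$ be odd. If $C_L(O_p(L))\le O_p(L)$ and $\mathrm{SL}_2(p)$ is not a section of $L$, then $L$ satisfies \eqref{eq:star}. In particular, this holds if $p\ge5$ and $L$ is $p$-solvable with $O_{p'}(L)=1$.
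\end{lemma}

\begin{proof}
By \cite[Theorem~5.3.13]{Gorenstein}, $O_p(L)$ has a characteristic subgroup $Q$ of exponent $p$ and class at most two on which every nontrivial $p'$-automorphism of $O_p(L)$ acts nontrivially. Let $C$ be the intersection of the centralizers in $L$ of the $L$-chief factors within $Q$. A $p'$-element of $C$ centralizes $Q$, hence $O_p(L)$, and so is trivial. Thus $C\le O_p(L)$.

Choose a maximal abelian subgroup $E$ of $Q$. It is elementary abelian and normal in $Q$, and $C_Q(E)=E$. For $g\in C_L(E)$, we have $[Q,g]\le Q\cap C_L(E)=E$. Therefore $(g-1)^2=0$ on each $L$-chief factor $M$ within $Q$. The group $L/C_L(M)$ has no nontrivial normal $p$-subgroup and no section $\mathrm{SL}_2(p)$. By \cite[Theorem~3.8.3]{Gorenstein}, $g$ acts trivially on $M$. Hence $C_L(E)\le C\le O_p(L)$.

The last assertion follows from the Hall--Higman centralizer lemma, since $\mathrm{SL}_2(p)$ is not $p$-solvable for $p\ge5$.
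\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blocks}]
For a finite group $L$, every class in $H^2(L,k^\times)$ comes from a unique class with values in the roots of unity of order prime to $p$. These roots of unity lift uniquely to $\cO$. We write $\cO^\alpha L$ for the resulting twisted group algebra.

Let $e$ be a block of $C_G(R)$ covered by $b$, and let $T$ be its stabilizer in $G$. The defect group $R$ of $e$ is central in $C_G(R)$, so $e$ is nilpotent. Fong--Reynolds reduction and the theorem of K\"ulshammer and Puig \cite[Theorems~1.8 and~1.12]{KP} give a finite group $L$ and a class $\alpha$ with the following properties:
\begin{itemize}
\item $\cO Gb$ is Morita equivalent to $\cO^\alpha L$;
\item the Sylow $p$-subgroups of $L$ are isomorphic to the defect groups of $b$;
\item $R\trianglelefteq L$ and $L/R\cong T/C_G(R)$, compatibly with the actions on $R$.
\end{itemize}
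Thus $R$ is admissible in $L$, and $L$ satisfies \eqref{eq:star}.

(i) If $c$ is affine, the same construction gives a pair $(L',\beta)$ for $c$, and $L'$ satisfies \eqref{eq:star}. If $H$ is $p$-solvable, Fong reduction gives a Morita equivalence between $\cO Hc$ and $\cO^\beta L'$, where $L'$ is $p$-solvable, $O_{p'}(L')=1$, and the Sylow $p$-subgroups of $L'$ are isomorphic to the defect groups of $c$; see \cite{Kulshammer} and \cite[Section~10.6]{Lin2}. For $p\ge5$, this group satisfies \eqref{eq:star} by Lemma~\ref{lem:stable}.

In either case $k^\alpha L$ and $k^\beta L'$ are Morita equivalent. Applying Theorem~\ref{thm:minimal} in both directions gives $|L|=|L'|$, and then $k^\alpha L\cong k^\beta L'$. Theorem~\ref{thm:iso} provides an isomorphism $L'\to L$ that matches the two classes. The defect groups are therefore isomorphic, and $\cO^\alpha L\cong\cO^\beta L'$.

(ii) The block $c$ also has one simple module. By \cite[Theorem~1.1]{ZZ}, $\cO Hc$ is Morita equivalent to a block algebra $\cO H_1c_1$ of a finite solvable group. Its reduction is Morita equivalent to $kGb$. Part (i) applies to $c_1$, so $\cO Gb$ is Morita equivalent to $\cO H_1c_1$, and hence to $\cO Hc$.
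\end{proof}

\end{document}
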